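# A short proof of Demailly's Monge-Ampère volume formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demailly proved that the volume of a real $(1,1)$-class on a compact complex manifold is at most the infimum of the index $0$ Morse integrals of its smooth representatives, with equality for Néron-Severi classes on projective surfaces. We obtain both statements from pointwise comparisons of smooth forms. The inequality comes from one Calabi-Yau equation, read at a single point. The equality comes from a Poisson equation on the surface itself. The proof needs no regularity theory for envelopes, no orthogonality estimate and no duality theorem for currents.

**Résumé.** Demailly a montré que le volume d'une $(1,1)$-classe réelle est majoré par l'infimum de ses intégrales de Morse d'indice $0$, avec égalité pour les classes de Néron-Severi des surfaces projectives. Nous en donnons une preuve courte, fondée sur une équation de Calabi-Yau et une équation de Poisson.

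**Mathematics Subject Classification.** 32J25, 32W20, 14C20

**Key words.** Volume, Morse integrals, maximum principle, Zariski decomposition, small eigenvalues.

## 1. Main results

Let $X$ be a connected compact complex manifold of dimension $n$ with a hermitian metric $\omega$, and put $dd^c=\frac{i}{2\pi}\partial\bar\partial$. If $u$ is a smooth real $(1,1)$-form with eigenvalues $\lambda_1,\dots,\lambda_n$ relative to $\omega$, we write
$$u_+^n=\prod_j\max(\lambda_j,0)\ \omega^n.\tag{1.1}$$
This form equals $u^n$ on the set $X(u,0)$ where $u$ is positive definite, and vanishes elsewhere. It is continuous, and depends continuously on $u$. For a Bott-Chern class $\alpha\in H^{1,1}_{\rm BC}(X,\mathbb R)$ we set
$$I(\alpha)=\inf_{u\in\alpha}\int_Xu_+^n=\inf_{u\in\alpha}\int_{X(u,0)}u^n\qquad(u\text{ smooth}).\tag{1.2}$$

When $\alpha=c_1(L)$, the holomorphic Morse inequalities [Dem85] bound the growth of $h^0(X,L^{\otimes k})$ in terms of $I(\alpha)$. A general class has no sections to count, and Demailly [Dem10] considers two substitutes. The first is built from currents.

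**(1.3) Definition.** *A current $T=u+dd^c\psi\in\alpha$ is a Kähler current with analytic singularities if $T\ge\delta\omega$ for some $\delta>0$, and if locally $\psi$ differs by a smooth function from $\frac1m\log\sum|g_j|^2$, with $g_j$ holomorphic and $m\in\mathbb N^*$. With $Z=\{\psi=-\infty\}$, one puts*
$$\operatorname{Vol}(\alpha)=\sup_T\int_{X\smallsetminus Z}T^n,$$
*and $\operatorname{Vol}(\alpha)=0$ if $\alpha$ contains no such current.*

The second counts almost holomorphic sections. Let $\nabla$ be a unitary connection on a $C^\infty$ hermitian line bundle, with curvature form $\Theta_\nabla=\frac i{2\pi}\nabla^2$. Denote by $N(\nabla,\tau)$ the number of eigenvalues $\le\tau$ of $(\nabla^{0,1})^*\nabla^{0,1}$ on sections, counted with multiplicity.

**(1.4) Definition.** *The transcendental asymptotic $0$-cohomology of $\alpha$ is*
$$\widehat h^0_{\rm tr}(X,\alpha)=\inf_{u\in\alpha}\ \limsup_{\varepsilon\to0,\ k\to+\infty,\ \frac1k\Theta_\nabla\to u}\ \frac{n!}{k^n}N(\nabla,k\varepsilon),$$
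*where the bundle, its metric and its connection are all allowed to vary.*

We take the convergence of curvature forms to be uniform. Section 4 shows that $C^\infty$ convergence gives the same number. Our purpose is to give a simple proof of the following result.

**(1.5) Theorem** ([Dem10], Theorem 1.18). *Let $X$ be a compact complex manifold and $\alpha\in H^{1,1}_{\rm BC}(X,\mathbb R)$.*

(a) *One has $\operatorname{Vol}(\alpha)\le\widehat h^0_{\rm tr}(X,\alpha)=I(\alpha)$.*

(b) *The three numbers coincide if $X$ is a projective surface and $\alpha$ lies in the real Néron-Severi space $\mathrm{NS}_{\mathbb R}(X)$.*

In [Dem10], the inequality $\operatorname{Vol}\le I$ is deduced from the regularity theorem for plurisubharmonic envelopes of [BD12]. Part (b) rests there on approximate Zariski decompositions, the orthogonality estimate of [BDPP13], and an asymptotic study of smoothings of a divisor. Demailly soon replaced this last step by a Poisson equation on a blow-up, together with the bimeromorphic invariance of $I$, and so treated line bundles on all projective manifolds [Dem11].

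As Kołodziej and Tosatti [KT21] explain, the equality holds whenever orthogonality does. By [WN19] and [Tos26], this now covers all classes on Kähler manifolds. Liu, Ma, Marinescu and Qin [LMMQ26] give a more direct proof of $I\le\operatorname{Vol}$ and extend it to the Fujiki class. They combine a trace equation with Tosatti's Hahn-Banach argument, which produces currents with a prescribed lower bound on the determinant of their absolutely continuous part. That method relies on Boucksom's description of the volume by such currents [Bou02].

These later results are more general than (1.5 b), and we do not reprove them. Our point is that Theorem 1.5 needs much less. In section 2 we prescribe the *determinant* of a Kähler form and get $\operatorname{Vol}\le I$ by looking at one point. Berman [Ber19] used the maximum principle in a related way, for a family of Monge-Ampère equations whose solutions converge to an envelope. Here there is no envelope and no convergence of solutions to prove. In section 3 we prescribe a *trace*, as in [Dem11], but we do so on the surface itself. The blow-ups, the invariance of $I$, the orthogonality estimate and the continuity of the volume then all drop out.

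Besides linear elliptic theory, these two arguments use three classical facts. The first two already underlie the theory of volumes in [Bou02].

**(1.6) Resolution of singularities** (Hironaka; see [DP04], proofs of Theorem 3.4 and Lemma 3.5). *For $T$ as in (1.3), there is a modification $\mu:Y\to X$, with $Y$ a compact Kähler manifold, such that $\mu^*T=[E]+\beta$. Here $E$ is an effective $\mathbb Q$-divisor with support $\mu^{-1}(Z)$, and $\beta\ge0$ is smooth and closed.*

**(1.7) Yau's theorem** ([Yau78]). *If $\gamma$ is a Kähler form and $\Omega$ a smooth positive volume form on a connected compact complex $n$-fold, there are a smooth function $\varphi$ and a constant $c>0$ such that $\gamma+dd^c\varphi>0$ and $(\gamma+dd^c\varphi)^n=c\,\Omega$.*

**(1.8) Kleiman's theorem** ([Laz04], Theorem 1.4.23). *On a projective manifold, the ample cone in $\mathrm{NS}_{\mathbb R}(X)$ is the interior of the nef cone, and the nef cone is its closure.*

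The identity $\widehat h^0_{\rm tr}=I$ is a separate, spectral statement, which [Dem10] takes from the work of [Dem85] and [Lae02]. We prove it in section 4 by the rescaling method of Berman [Ber04], so that no part of Theorem 1.5 is left to a reference.

## 2. Upper bound for the volume

**(2.1) Proof of the inequality $\operatorname{Vol}(\alpha)\le I(\alpha)$.**

Let $u\in\alpha$ be smooth and let $T=u+dd^c\psi$ be as in (1.3). If there is no such $T$, there is nothing to prove. Take $\mu:Y\to X$ as in (1.6), fix a Kähler form $\kappa$ on $Y$, and put $v=\mu^*u$ and $\chi=\psi\circ\mu$. The function $\chi$ tends to $-\infty$ along $E$. Away from $E$ it is smooth and $\beta=v+dd^c\chi$.

Let $\Omega$ be any smooth volume form on $Y$ with $\Omega>v_+^n$. By compactness, $\Omega>(v+\varepsilon\kappa)_+^n$ for some $\varepsilon>0$. Yau's theorem gives a Kähler form
$$\gamma=\beta+\varepsilon\kappa+dd^c\varphi\qquad\text{with}\qquad\gamma^n=c\,\Omega .$$
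The function $\chi+\varphi$ attains its maximum at a point $y$ outside $E$. At that point $dd^c(\chi+\varphi)\le0$, which means that $0<\gamma\le v+\varepsilon\kappa$. Taking determinants at $y$, we find
$$c\,\Omega=\gamma^n\le(v+\varepsilon\kappa)_+^n<\Omega .$$
Thus $c<1$, and Stokes' formula gives
$$\int_{X\smallsetminus Z}T^n=\int_Y\beta^n\le\int_Y(\beta+\varepsilon\kappa)^n=\int_Y\gamma^n<\int_Y\Omega .$$
Since $v_+^n$ is continuous, $\int_Y\Omega$ can be taken arbitrarily close to $\int_Yv_+^n=\int_Xu_+^n$. We conclude by taking the supremum over $T$ and the infimum over $u$. $\square$

**(2.2) Remark.** With a few more lines, one can trade both (1.6) and (1.7) for basic Bedford-Taylor theory ([BT82], [GZ17]). This variant, which adapts arguments of [BEGZ10] and [DT21], is not used below.

Let $\theta$ be a smooth closed real $(1,1)$-form on a complex manifold $U$. For locally bounded $\theta$-psh functions $\varphi,\varphi'$, the measure $M(\varphi)=(\theta+dd^c\varphi)^n$ has three standard properties.

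(i) Given a small ball $B$, some $\theta$-psh function $\widetilde\varphi\ge\varphi$ equals $\varphi$ outside $\overline B$ and satisfies $M(\widetilde\varphi)=0$ on $B$.

(ii) If $\varphi\le\varphi'$, then $M(\varphi)\le M(\varphi')$ on $\{\varphi=\varphi'\}$.

(iii) If $G=\{\varphi<\varphi'\}$ is relatively compact in $U$, then $\int_GM(\varphi')\le\int_GM(\varphi)$.

Take $U=X\smallsetminus Z$ and $\theta=u$, and normalize $\psi\le0$. Let $\varphi\ge\psi$ be the largest nonpositive $u$-psh function on $X$. Near a point of $U$ where $\varphi<0$, write $u=dd^cg$ with $\varphi+g<0<g$. For a small ball around that point, the maximum principle gives $\widetilde\varphi+g\le0$ in (i). Hence $\widetilde\varphi\le0$, so $\widetilde\varphi=\varphi$ and $M(\varphi)=0$ there.

On $U\cap\{\varphi=0\}$ the submean inequality forces $u\ge0$. Near this set we may apply (ii) to $\theta=u+\varepsilon T$ and $\varphi'=0$. It gives $(u+dd^c\varphi)^n\le(u+\varepsilon T)^n$ on the set. Letting $\varepsilon\to0$, we obtain $(u+dd^c\varphi)^n\le u_+^n$ on all of $U$.

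Finally choose $C>0$ with $u\le CT$, and put $\varphi'=(1+\varepsilon)\psi+t$ with $0<\varepsilon<1/C$. Then $u+dd^c\varphi'\ge(1-C\varepsilon)T$. The set $G$ lies in $\{\varepsilon\psi>-t\}\Subset U$, and it increases to $U$ as $t\to+\infty$. So (iii) yields $(1-C\varepsilon)^n\int_UT^n\le\int_Xu_+^n$, and we let $\varepsilon\to0$.

## 3. Volume formula on a projective surface

In this section $X$ is a projective surface and $\alpha\in\mathrm{NS}_{\mathbb R}(X)$. We must show that $I(\alpha)\le\operatorname{Vol}(\alpha)$, so we assume throughout that $I(\alpha)>0$. Ample classes are allowed real coefficients, and each of them contains a Kähler form. The only analysis needed is the next lemma, whose idea comes from [Dem11, §3].

**(3.1) Lemma.** *Every ample class $H$ satisfies $\alpha\cdot H>0$ and $I(\alpha)\,H^2\le(\alpha\cdot H)^2$.*

*Proof.* Take a Kähler form $\gamma\in H$ and a smooth form $u_0\in\alpha$, and put $c=\alpha\cdot H/H^2$. The Poisson equation $dd^cf\wedge\gamma=(c\gamma-u_0)\wedge\gamma$ is solvable, because its right hand side has integral $0$. The eigenvalues of $u=u_0+dd^cf$ relative to $\gamma$ then satisfy $\lambda_1+\lambda_2=2c$. The set $X(u,0)$ is nonempty since $I(\alpha)>0$, so $c>0$. Moreover $\lambda_1\lambda_2\le c^2$, whence $I(\alpha)\le\int_Xu_+^2\le c^2H^2$. $\square$

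The rest is convex geometry in $\mathrm{NS}_{\mathbb R}(X)$. It is close in spirit to the description of volumes by cone duality in [Xia17] and [LX16].

**(3.2) Lemma.** *One can write $\alpha=A+\{D\}$ with $A$ an ample class and $D$ an effective $\mathbb R$-divisor.*

*Proof.* Fix an ample class $A_0$. Given an ample class $H$, apply Lemma 3.1 to $H+tA_0$ with $t=\alpha\cdot H/\alpha\cdot A_0>0$. We get
$$2t\,I(\alpha)\,A_0\cdot H\le I(\alpha)\,(H+tA_0)^2\le4(\alpha\cdot H)^2.$$
This says that $(\alpha-\delta A_0)\cdot H\ge0$, where $\delta=I(\alpha)/(2\,\alpha\cdot A_0)>0$ does not depend on $H$. By (1.8) the same holds for all nef classes $H$. The nef cone is by definition dual to the cone of effective curves, so $\alpha-\delta A_0$ is a limit of classes of effective $\mathbb R$-divisors $D$. When $\{D\}$ is close enough to this limit, $A=\alpha-\{D\}$ is close to $\delta A_0$, hence ample. $\square$

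**(3.3) Proof of the inequality $I(\alpha)\le\operatorname{Vol}(\alpha)$.**

Write $D=\sum a_jC_j$ with distinct irreducible curves $C_j$. Following Bauer's construction of the Zariski decomposition [Bau09], we move as much of $D$ as possible into the nef part. Consider the points $x\in\prod[0,a_j]$ for which
$$P=A+\sum x_j\{C_j\}$$
is nef. They form a compact set containing $0$, and we pick one that maximizes $\sum x_j$.

If $x_j<a_j$, then $P\cdot C_j=0$. Otherwise a small increase of $x_j$ would keep $P\cdot C_j$ positive, and it would not decrease $P\cdot C$ for any other irreducible curve $C$. Since $\alpha-P=\sum(a_j-x_j)\{C_j\}$ and $P-A$ is effective, we obtain
$$\alpha\cdot P=P^2\ge P\cdot A\ge A^2>0.\tag{3.4}$$

For $0<s<1$, the class $H_s=(1-s)A+sP$ is ample by (1.8), and $\alpha-H_s$ is the class of the effective divisor $E_s=\sum(a_j-sx_j)C_j$. Let $E$ be an effective $\mathbb Q$-divisor with the same components and nearby coefficients. Then $\alpha-\{E\}$ contains a Kähler form $\beta$, and $[E]+\beta$ is admissible in (1.3). Letting $E\to E_s$ gives $H_s^2\le\operatorname{Vol}(\alpha)$. Lemma 3.1 and (3.4) now yield
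$$I(\alpha)\le\lim_{s\to1}\frac{(\alpha\cdot H_s)^2}{H_s^2}=\frac{(\alpha\cdot P)^2}{P^2}=P^2=\lim_{s\to1}H_s^2\le\operatorname{Vol}(\alpha).\qquad\square$$

## 4. Asymptotics of small eigenvalues

We return to an arbitrary compact complex manifold and prove that $\widehat h^0_{\rm tr}(X,\alpha)=I(\alpha)$. Together with (2.1) and (3.3), this completes the proof of Theorem 1.5.

Fix a smooth form $u\in\alpha$. Choose closed real $2$-forms $e_i$ whose classes are integral and form a basis of $H^2(X,\mathbb R)$, and write the de Rham class of $u$ as $\sum t_i\{e_i\}$. The form $ku-\sum(kt_i-\lfloor kt_i\rfloor)e_i$ has an integral class, so it is the curvature of a unitary connection $\nabla_k$ on some line bundle. For these connections $\frac1k\Theta_{\nabla_k}\to u$ in $C^\infty$. The next proposition therefore shows that the $\limsup$ in (1.4) equals $\int_Xu_+^n$, for either notion of convergence.

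**(4.1) Proposition.** *Suppose that $\frac1k\Theta_{\nabla_k}\to u$ uniformly as $k\to+\infty$ along some sequence.*

(a) *If $\varepsilon_k\to0$, then $\limsup\frac{n!}{k^n}N(\nabla_k,k\varepsilon_k)\le\int_Xu_+^n$.*

(b) *If $\varepsilon_k=\varepsilon\in(0,1]$ is fixed, then $\liminf\frac{n!}{k^n}N(\nabla_k,k\varepsilon_k)\ge\int_Xu_+^n$.*

*Proof.* We compute norms and adjoints with the metric $k\omega$ and the measure $(k\omega)^n/n!$. This divides the eigenvalues by $k$. Put $\Delta_k=(\nabla_k^{0,1})^*\nabla_k^{0,1}$, and let $V_k$ be the sum of its eigenspaces for the eigenvalues $\le\varepsilon_k$, where we may assume $\varepsilon_k\le1$. If $(s_j)$ is an orthonormal basis of $V_k$, the function
$$B_k(x)=\sum_j|s_j(x)|^2=\max\{|s(x)|^2\,;\ s\in V_k,\ \|s\|\le1\}$$
satisfies $\int_XB_k\,\omega^n=\frac{n!}{k^n}N(\nabla_k,k\varepsilon_k)$. Put $b=u_+^n/\omega^n$. By Fatou's lemma, it suffices to show that the $B_k$ are uniformly bounded, that $\limsup B_k\le b$ in case (a), and that $\liminf B_k\ge b$ in case (b).

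*Rescaling.* Fix $x\in X$ and coordinates $z$ centered at $x$ such that, at this point, $\omega=dd^c|z|^2$ and $u=dd^cQ$ with $Q(z)=\sum\lambda_j|z_j|^2$. We take them from a finite atlas by affine changes, so that the bounds below are uniform in $x$. In the variable $w=\sqrt k\,z$, the metrics $k\omega$ converge to $dd^c|w|^2$ in $C^\infty_{\rm loc}(\mathbb C^n)$. The measures converge to $dm=\pi^{-n}\times$ Lebesgue measure, and
$$\int_{\mathbb C^n}e^{-Q(w)}dm=1/b(x)\in(0,+\infty].\tag{4.2}$$

The forms $\Theta_{\nabla_k}$ converge locally uniformly to $dd^cQ(w)$. Trivialize the bundles by parallel transport along rays. The connection forms are then given by Poincaré's radial integral of the curvature, so they converge locally uniformly to $\frac12(\bar\partial Q-\partial Q)$. Sections thus become functions of $w$, and
$$\nabla_k^{0,1}=\bar\partial+a_k,\qquad a_k\to\tfrac12\bar\partial Q\quad\text{locally uniformly}.$$

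*Equicontinuity.* There is a constant $C$, independent of $x$ and of large $k$, such that
$$\|s\|_{C^{1/2}(|w|\le1)}\le C\|s\|\qquad\text{for all }s\in V_k.\tag{4.3}$$
Indeed $\|\nabla_k^{0,1}s\|\le\|s\|$, so the unit ball of $V_k$ is bounded in $W^{1,2}(|w|<2)$. This unit ball is stable under $\Delta_k$, and
$$\bar\partial^*\bar\partial s=\Delta_ks-\bar\partial^*(a_ks)-a_k^*(\bar\partial s+a_ks).$$
Suppose that it is bounded in $W^{1,p}$ on some ball. By Sobolev embedding, the right hand side is then bounded in $W^{-1,q}$ for finite $q\ge p$ with $\frac1q\ge\frac1p-\frac1{2n}$. Interior regularity gives a $W^{1,q}$ bound on a slightly smaller ball. After finitely many steps we reach $W^{1,4n}\subset C^{1/2}$. This proves (4.3), and with it the uniform bound on $B_k$.

*Case* (a). Choose $s_k\in V_k$ with $\|s_k\|\le1$ and $|s_k(x)|^2=B_k(x)$. By (4.3), every subsequence has a further subsequence converging weakly in $L^2_{\rm loc}$, and uniformly on $|w|\le1$, to a function $f$ with $\int|f|^2dm\le1$. Since $\|\nabla_k^{0,1}s_k\|^2\le\varepsilon_k\to0$, the function $F=e^{Q/2}f$ is holomorphic. The submean inequality on the tori $|w_j|=r_j$ gives
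$$|F(0)|^2\int e^{-Q}dm\le\int|F|^2e^{-Q}dm\le1.$$
By (4.2) we get $|f(0)|^2\le b(x)$. Hence $\limsup B_k(x)\le b(x)$.

*Case* (b). We may assume $b(x)>0$. The Gaussian $g=b(x)^{1/2}e^{-Q/2}$ has norm $1$ and is annihilated by $\bar\partial+\frac12\bar\partial Q$. Let $\rho$ be a cut-off function equal to $1$ on the unit ball. If $R_k\to+\infty$ slowly enough, the functions $\sigma_k=\rho(w/R_k)\,g$ define global sections with $\|\sigma_k\|\to1$ and $\|\nabla_k^{0,1}\sigma_k\|\to0$. The orthogonal projection $s_k$ of $\sigma_k$ onto $V_k$ satisfies
$$\|\sigma_k-s_k\|^2\le\varepsilon^{-1}\|\nabla_k^{0,1}\sigma_k\|^2\to0 .$$
Thus $\|s_k\|\to1$ and $s_k\to g$ in $L^2(|w|\le1)$. The convergence is uniform there by (4.3), so $\liminf B_k(x)\ge g(0)^2=b(x)$. $\square$

## References

[Bau09] Bauer, Th.: *A simple proof for the existence of Zariski decompositions on surfaces;* J. Algebraic Geom. **18** (2009), 789–791.

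[BT82] Bedford, E., Taylor, B. A.: *A new capacity for plurisubharmonic functions;* Acta Math. **149** (1982), 1–40.

[Ber04] Berman, R.: *Bergman kernels and local holomorphic Morse inequalities;* Math. Z. **248** (2004), 325–344.

[Ber19] Berman, R.: *From Monge-Ampère equations to envelopes and geodesic rays in the zero temperature limit;* Math. Z. **291** (2019), 365–394.

[BD12] Berman, R., Demailly, J.-P.: *Regularity of plurisubharmonic upper envelopes in big cohomology classes;* Progr. Math. **296**, Birkhäuser (2012), 39–66.

[Bou02] Boucksom, S.: *On the volume of a line bundle;* Internat. J. Math. **13** (2002), 1043–1063.

[BDPP13] Boucksom, S., Demailly, J.-P., Păun, M., Peternell, Th.: *The pseudo-effective cone of a compact Kähler manifold and varieties of negative Kodaira dimension;* J. Algebraic Geom. **22** (2013), 201–248.

[BEGZ10] Boucksom, S., Eyssidieux, P., Guedj, V., Zeriahi, A.: *Monge-Ampère equations in big cohomology classes;* Acta Math. **205** (2010), 199–262.

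[Dem85] Demailly, J.-P.: *Champs magnétiques et inégalités de Morse pour la $d''$-cohomologie;* Ann. Inst. Fourier **35** (1985), 189–229.

[Dem10] Demailly, J.-P.: *Holomorphic Morse inequalities and asymptotic cohomology groups: a tribute to Bernhard Riemann;* Milan J. Math. **78** (2010), 265–277; arXiv:1003.5067.

[Dem11] Demailly, J.-P.: *A converse to the Andreotti-Grauert theorem;* Ann. Fac. Sci. Toulouse Math. **20** (2011), no. S2, 123–135.

[DP04] Demailly, J.-P., Păun, M.: *Numerical characterization of the Kähler cone of a compact Kähler manifold;* Ann. of Math. **159** (2004), 1247–1274.

[DT21] Di Nezza, E., Trapani, S.: *Monge-Ampère measures on contact sets;* Math. Res. Lett. **28** (2021), 1337–1352.

[GZ17] Guedj, V., Zeriahi, A.: *Degenerate complex Monge-Ampère equations;* EMS Tracts in Math. **26**, 2017.

[KT21] Kołodziej, S., Tosatti, V.: *Morse-type integrals on non-Kähler manifolds;* Pure Appl. Math. Q. **17** (2021), 991–1004.

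[Lae02] Laeng, L.: *Estimations spectrales asymptotiques en géométrie hermitienne;* Thèse, Université de Grenoble I, 2002.

[Laz04] Lazarsfeld, R.: *Positivity in algebraic geometry I;* Springer, Berlin, 2004.

[LX16] Lehmann, B., Xiao, J.: *Convexity and Zariski decomposition structure;* Geom. Funct. Anal. **26** (2016), 1135–1189.

[LMMQ26] Liu, B., Ma, X., Marinescu, G., Qin, X.: *Strong transcendental holomorphic Morse inequality on compact Kähler manifolds;* arXiv:2612.11167.

[Tos26] Tosatti, V.: *Transcendental Morse inequality on Kähler manifolds;* arXiv:2608.30153.

[WN19] Witt Nyström, D.: *Duality between the pseudoeffective and the movable cone on a projective manifold,* with an appendix by S. Boucksom; J. Amer. Math. Soc. **32** (2019), 675–689.

[Xia17] Xiao, J.: *Characterizing volume via cone duality;* Math. Ann. **369** (2017), 1527–1555.

[Yau78] Yau, S.-T.: *On the Ricci curvature of a compact Kähler manifold and the complex Monge-Ampère equation, I;* Comm. Pure Appl. Math. **31** (1978), 339–411.
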